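\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumerate}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Time-uniform particle approximation]{Sharp and time-uniform particle
approximation of population cross-diffusion systems without scaling conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}


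\begin{abstract}
Cross-diffusion systems of Shigesada--Kawasaki--Teramoto type are approximated by
$N$ particles per species whose diffusivities depend on the neighbors within
distance $\eta$. The mean-square pathwise error is shown to be at most
$C\min\{1,\eta^4+(N\eta^d)^{-1}\}$ for all $N$ and $\eta\le1$. This holds for any
number of species under an explicit smallness condition, and for large smooth
solutions with self-diffusion if there are two species or the interaction matrix
is semidefinite. The estimate extends to the whole time axis: with the optimal
weight for the dispersive quadratic potential, and without weight for strongly
convex potentials and weak coupling. For linear interactions, a matching lower
bound is proved. Under detailed balance, $N\eta^d\to\infty$ is necessary even for
the weak convergence of the empirical measures.
\end{abstract}

\maketitle


\section{Introduction}

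This paper determines how accurately a moderately interacting particle system
approximates the population model
\begin{equation}\label{skt}
  \pa_t u_i=\diver(u_i\na U_i)+\Delta(F_iu_i),\quad
  F_i=\sigma_i+\sum_{j=1}^nf(a_{ij}u_j),\quad u_i(0)=u_{0,i}\quad\mbox{in }\R^d,
\end{equation}
for the densities $u_1,\ldots,u_n$ of $n$ species in environmental potentials
$U_i$. For $f(r)=r$, this is the system of Shigesada, Kawasaki, and Teramoto (SKT)
\cite{SKT}. The particles $k=1,\ldots,N$ of species $i$ move according to
\begin{equation}\label{part}
\begin{aligned}
  &\dd X_{k,i}=-\na U_i(X_{k,i})\dd t+\sqrt{2\Lambda_{k,i}}\,\dd W_i^k,
  \quad X_{k,i}(0)=\xi_i^k,\\
  &\Lambda_{k,i}=\sigma_i+\sum_{j=1}^nf\bigg(\frac1N\sum_{m:\,(m,j)\neq(k,i)}
  B_{ij}^\eta(X_{k,i}-X_{m,j})\bigg),
\end{aligned}
\end{equation}
where $B_{ij}^\eta=\eta^{-d}B_{ij}(\cdot/\eta)$ has integral $a_{ij}$. They are
compared with the independent processes
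\begin{equation}\label{lim}
  \dd\widehat X_{k,i}=-\na U_i(\widehat X_{k,i})\dd t
  +\sqrt{2F_i(t,\widehat X_{k,i})}\,\dd W_i^k,\quad\widehat X_{k,i}(0)=\xi_i^k,
\end{equation}
whose densities are $u_i$, by means of the error (which does not depend on $k$)
$$
  \cE(T)=\E\sum_{i=1}^n\sup_{0\le t\le T}|X_{k,i}(t)-\widehat X_{k,i}(t)|^2.
$$

Chen, Daus, Holzinger, and J\"ungel \cite[Theorem 5]{CDHJ} proved for
$U_i=-\frac12|x|^2$ and small $f$ that
\begin{equation}\label{old}
  \cE(T)\le C(T)\eta^{2(1-\alpha)}\quad\mbox{if}\quad
  \eta^{-2(d+1+\alpha)}\le\delta(T)\log N,
\end{equation}
where $\eta^{-\alpha}$ bounds the Lipschitz constant of a truncation of $f$.
The rate is a power of $\log N$, and the admissible radii depend on the time
horizon. We remove the relation between $N$, $\eta$, and $T$ altogether. Set
$$
  M=N\eta^d,\quad\omega=\eta^4+M^{-1};
$$
thus $M$ is the order of the number of neighbors of a particle. For the same
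potential and linear interactions, our main result reads
\begin{equation}\label{new}
  c\,e^{2T}\min\{1,\omega\}\le\cE(T)\le Ce^{2T}\min\{1,\omega\}
  \quad\mbox{for all }N\ge1,\ \eta\le\eta_0,\ T\ge1,
\end{equation}
with constants independent of $N$, $\eta$, and $T$. The best rate is therefore
$N^{-4/(d+4)}$, attained at $\eta=N^{-1/(d+4)}$. Estimate \eqref{new} needs one of
the stability conditions (S1), (S2) of Section \ref{sec.main}. The first is an
explicit smallness condition, under which the upper bound holds for Lipschitz
continuous $f$ as well. The second allows for large solutions and, for
positive-definite kernels, includes all two-species SKT systems with
self-diffusion.

We prove two further results. For strongly convex potentials, which are excluded
in \cite{CDHJ}, and weak coupling, the mean-square error is at most $C\omega$ at
all times, so that the invariant law of \eqref{part} is chaotic. Under detailed
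balance, the empirical measures cannot converge to $u$, even weakly, unless
$M\to\infty$. Hence this threshold is not an artifact of the coupling with
\eqref{lim}.

Let us place these results in the literature. Moderate interaction, and the
use of $L^2$ estimates for mollified empirical measures, go back to Oelschl\"ager
\cite{Oel}. Jourdain and M\'el\'eard \cite{JoMe} treated one species interacting
through the diffusion coefficient, with logarithmic scaling; a deterministic error
of order $\eta^2$ already appears in their work. Taking first $N\to\infty$ and then
$\eta\to0$ is the subject of \cite{FoMe,DiMo}. The recent fluctuation theorem of
Huber \cite{Hub} for \eqref{part} keeps the scaling in \eqref{old}. For related
cross-diffusion systems with interaction in the drift, see \cite{CaGu,LYZ}
(logarithmic scaling) and \cite{LCZ} (algebraic scaling). Convergence to the
porous-medium equation in the full moderate regime is shown in \cite{PME}.

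Closest to our method is the work of Bansaye, Moussa, and Mu\~noz-Hern\'andez
\cite{BMM}, continued in \cite{BBM}. They prove an $H^{-1}$ stability estimate for
two species, in the spirit of the duality lemma of \cite{PiSc}, and apply it to
random walks on a one-dimensional lattice. We take from them the observation that
only one of the two compared objects has to be small, and (S1) extends their
condition. Our energy is a mollified version of the modulated Coulomb energy of
\cite{Ser}. The use of convexity in time-uniform coupling estimates is classical
\cite{Mal}.

The main obstacle is that, for slowly growing $M$ or on long time intervals, the
local particle density cannot be kept uniformly close to $u$. We therefore prove an
energy inequality that is valid in \emph{every} configuration. The empirical
measure is mollified on a scale smaller than $\eta$ by a nonnegative, compactly
supported kernel whose Fourier transform decays algebraically. The flux then
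splits in such a way that crowded regions only add dissipation. The necessity of
$M\to\infty$ rests on an inequality for pairs of particles, which turns weak
convergence of the flux into strong convergence of the diffusivities.

We do not obtain the upper bound for large solutions when (S2) fails, in particular
for general interaction matrices with $n\ge3$. Our lower bounds are restricted to
linear interactions.

Section \ref{sec.main} contains the hypotheses and the theorems, and Section
\ref{sec.apriori} two estimates that need no stability condition. The upper bound
is proved for finite times in Section \ref{sec.finite} and for all times in Section
\ref{sec.time}. Section \ref{sec.sharp} is devoted to sharpness. Properties of the
mollifier are collected in the appendix.


\section{Assumptions and main results}\label{sec.main}

Throughout, $s>d/2+1$ is an integer, $N\ge1$, and $0<\eta\le1$. The norm and inner
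product of $L^2(\R^d)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and
$\widehat g(\xi)=\int ge^{-ix\cdot\xi}\dd x$. Constants $c,C>0$ never depend on $N$
or $\eta$. Our hypotheses are these:

\begin{enumerate}[({A}1)]
\item \textbf{Data:} $\sigma_i>0$, and $u_{0,i}\in H^s(\R^d)$ is a probability
density with finite second moment. The variable $\xi_i^k$ has density $u_{0,i}$.
All $\xi_i^k$ and all Brownian motions $W_i^k$ are mutually independent.
\item \textbf{Environmental potential:} $\na U_i(x)=\kappa x+V_i(x)$ with
$\kappa\in\R$ and $V_i\in H^s(\R^d;\R^d)$.
\item \textbf{Interaction potential:} $B_{ij}$ is smooth, radial, and supported in
the unit ball, and $a_{ij}=\int B_{ij}\dd x\ge0$. We write
$A_{ij}=\|B_{ij}\|_{L^1}$.
\item \textbf{Nonlinearity:} $f:\R\to[0,\infty)$ has Lipschitz constant $L<\infty$.
\item \textbf{Limit solution:} $u\in C([0,T];L^2)\cap L^\infty(0,T;H^s)$ solves
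\eqref{skt}, the $u_i(t)$ are probability densities with second moments bounded on
$[0,T]$, and $f\in W^{s+1,\infty}(0,R)$ for some $R\ge\max_{i,j}\sup a_{ij}u_j$.
\end{enumerate}

We speak of the \emph{linear case} if $B_{ij}\ge0$ and $f(r)=|r|$. Then $f$ is
evaluated only at $r\ge0$, and \eqref{skt} is the SKT system. The two stability
conditions are:

\begin{enumerate}[({S}1)]
\item The matrix $\Gamma_{ij}=LA_{ij}\sigma_i^{-1}\sup_{t,x}u_i$ has spectral radius
less than one.
\item We are in the linear case, $s>d$, $a_{ii}>0$, and $B_{ij}=a_{ij}B$ with
$\widehat B\ge0$. Moreover, either $n\le2$, or there are $\pi_i>0$ such that
$\sum_{i,j}\pi_ia_{ij}y_iy_j\ge0$ for all $y\in\R^n$.
\end{enumerate}

\begin{remark}[Discussion]\rm
\textit{Stability:} For two species without self-diffusion in the linear case,
(S1) is the condition $a_{12}a_{21}\sup u_1\sup u_2<\sigma_1\sigma_2$ of
\cite{BMM}. Condition (S2) does not restrict the size of $u$, but the existence of
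a large smooth solution is a hypothesis.

\textit{The processes:} By Moser's estimates, $F_i-\sigma_i-nf(0)$ is bounded in
$H^s\subset W^{1,\infty}$. Thus \eqref{part} and \eqref{lim} have Lipschitz
coefficients and unique strong solutions. By the superposition principle
\cite[Theorem 2.5]{Tre}, a narrowly continuous probability solution of a linear
Fokker--Planck equation, with coefficients integrable against it, is the family of
marginals of a solution to the martingale problem. Hence $\widehat X_{k,i}(t)$ has
density $u_i(t)$.
\qed
\end{remark}

\begin{theorem}[Error estimate for all $N$ and $\eta$]\label{thm.finite}
Let (A1)--(A5) and one of (S1), (S2) hold. Then
$$
  \cE(T)\le C(T)\min\bigg\{1,\ \eta^4+\frac{1}{N\eta^d}\bigg\}.
$$
\end{theorem}

\begin{theorem}[Estimates for all times]\label{thm.time}
Let (A1)--(A4) hold.

{\rm (i)} Let $U_i=-\frac12|x|^2$. Assume the hypotheses of Theorem
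\ref{thm.finite} for every $T$, with $R$ independent of $T$, and let
$u\in L^\infty(0,\infty;H^s)$ and $\na u\in L^2(0,\infty;L^\infty)$. Then
$$
  \E\sum_{i=1}^n\sup_{t\ge0}e^{-2t}|X_{k,i}(t)-\widehat X_{k,i}(t)|^2
  \le C\min\{1,\omega\}.
$$

{\rm (ii)} Let $D^2U_i\ge\lambda>0$. There are $R,\eps,\omega_0>0$ such that, if
$L+\|f\|_{W^{s+1,\infty}(0,R)}\le\eps$, system \eqref{skt} has a solution satisfying
(A5) for every $T$, and
$$
  \sup_{t\ge0}\E\sum_{i=1}^n|X_{k,i}(t)-\widehat X_{k,i}(t)|^2\le C\omega
  \quad\mbox{if }\omega\le\omega_0.
$$
Furthermore, $u_i(t)$ has a narrow limit $u_{\infty,i}$ as $t\to\infty$, and for
$\omega\le\omega_0$ the invariant law $\Pi^{N,\eta}$ of \eqref{part} satisfies
$N^{-1}W_2^2(\Pi^{N,\eta},\bigotimes_iu_{\infty,i}^{\otimes N})\le C\omega$,
where $W_2$ is the Wasserstein distance.
\end{theorem}

Let $\mu_i(t)=N^{-1}\sum_k\delta_{X_{k,i}(t)}$ denote the empirical measures.

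\begin{theorem}[Sharpness]\label{thm.sharp}
Let (A1)--(A5) hold in the linear case, with $(a_{ij})\neq0$.

{\rm (i)} There are $c,\eta_0>0$ such that $\cE(T)\ge c\min\{1,M^{-1}\}$ for all $N$
and $\eta\le\eta_0$. Under (S1) or (S2), even $\cE(T)\ge c\min\{1,\omega\}$. In the
situation of Theorem \ref{thm.time}\,{\rm(i)}, estimate \eqref{new} holds.

{\rm (ii)} Assume detailed balance, i.e.\ $\pi_iB_{ij}=\pi_jB_{ji}$ for some
$\pi_i>0$. Along any sequence $(N,\eta)$ with $\eta\to0$, consider the statements
\begin{enumerate}
\item[\rm(a)] $\mu_i(t)\to u_i(t)$ narrowly in probability for all $i$ and $t\le T$;
\item[\rm(b)] $\cE(T)\to0$;
\item[\rm(c)] $N\eta^d\to\infty$.
\end{enumerate}
Then {\rm(a)}$\,\Leftrightarrow\,${\rm(b)}$\,\Rightarrow\,${\rm(c)}. Under (S1) or
(S2), all three are equivalent.

{\rm (iii)} If $X_{k,i}^0$ solves \eqref{lim} with $\sigma_i$ in place of $F_i$,
then $\E\sup_{t\le T}|X_{k,i}-X^0_{k,i}|^2\le CM$. Thus the interaction disappears
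as $M\to0$.
\end{theorem}

We finally return to the setting of \cite{CDHJ}. There, (A1) and (A3) hold,
$U_i=-\frac12|x|^2$, and $0\le f\in W^{s+1,\infty}_{\rm loc}(\R)$ has a sufficiently
small $C^{s+1}(I)$ norm, depending on $u_0$. Here $I=[-2r_0,2r_0]$,
$r_0=C_s\|u_0\|_{H^s}\max A_{ij}$, and $C_s$ is the norm of
$H^s\hookrightarrow L^\infty$. In \eqref{part}, $f$ is replaced by some
$f_\eta\ge0$ that equals $f$ on $I$ and has Lipschitz constant at most
$\eta^{-\alpha}$, $0\le\alpha<1$. By \cite[Theorems 2, 3, 7, 8]{CDHJ}, system
\eqref{skt} and its nonlocal version, in which $B_{ij}^\eta*u_j$ replaces
$a_{ij}u_j$, have global solutions $u$ and $u_\eta$. Both consist of probability
densities with finite second moments, their $H^s$ norms are at most
$\|u_0\|_{H^s}$, and their gradients lie in $L^2(0,\infty;H^s)$.

\begin{corollary}\label{coro}
Consider the setting of \cite{CDHJ}. If $f_\eta$ is the continuation of $f|_I$ by
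constants, then $\cE(T)\le Ce^{2T}\min\{1,\omega\}$. For every admissible $f_\eta$,
$$
  \cE(T)\le C(T)\big(\eta^4+N^{-1}\eta^{-3d-3}\big).
$$
In particular, \eqref{old} holds with $\eta^4$ in place of $\eta^{2(1-\alpha)}$.
\end{corollary}


\section{A priori estimates}\label{sec.apriori}

We label the particles by $p=(k,i)$ and let $\cP_i$ be the set of labels of species
$i$. Particles of the same species are exchangeable. Put
$$
  z_p=\Lambda_p-F_i(t,X_p),\quad
  D(t)=\frac1N\sum_i\sum_{p\in\cP_i}\Big(\sqrt{\Lambda_p}-\sqrt{F_i(t,X_p)}\Big)^2,
  \quad\cD=\E\int_0^TD\,\dd t.
$$

\begin{lemma}\label{lem.coup}
We have $c\cD\le\cE(T)\le C\cD$, where the constants depend only on $d$, $T$, and
the Lipschitz constants of $\na U_i$ and $\sqrt{F_i}$.
\end{lemma}

\begin{proof}
The difference $X_p-\widehat X_p$ is the sum of
$\int_0^t(\sqrt{2\Lambda_p}-\sqrt{2F_i(X_p)})\dd W_p$ and two integrals whose
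integrands are bounded by $C|X_p-\widehat X_p|$. The inequalities of Doob and
Gronwall give the upper bound. For the lower bound, solve for the first integral and
use It\^o's isometry.
\end{proof}

\begin{lemma}[Pair estimate]\label{lem.pair}
Let (A1)--(A4) hold. For $p\neq q$ and all $r,T>0$,
$$
  \E\int_0^T\Lambda_p^2\dd t\le C(1+T),\quad
  \E\int_0^T(\Lambda_p+\Lambda_q)\one_{\{|X_p-X_q|\le r\}}\dd t\le C(1+T)r^d.
$$
\end{lemma}

\begin{proof}
Let $r\le1\le R$. By (A2), there is $\beta$ such that
$|\na U_i(x)-\na U_j(y)|\le\beta\sigma_{\min}(1+|x-y|)$, where
$\sigma_{\min}=\min_i\sigma_i$. Let $\chi$ be a smooth cutoff with
$\one_{[0,1]}\le\chi\le\one_{[0,2]}$ on $[0,\infty)$, and set
$$
  \psi(x)=\int_{|x|}^\infty\tau^{1-d}\min\{\tau/r,1\}^d\,
  e^{\beta\min\{\tau,1\}}\chi(\tau/R)\dd\tau.
$$
Then $0\le\psi\in W^{2,\infty}$ and $\|\psi\|_{L^1}\le C_R$, uniformly in $r$.
Differentiation gives
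\begin{align*}
  &\Delta\psi+\beta|\na\psi|\le-r^{-d}\one_{\{|x|\le r\}}&&\mbox{for a.e.\ }|x|<1,\\
  &\Delta\psi\le CR^{-d},\quad(1+|x|)|\na\psi|\le C_R&&\mbox{for }|x|>1.
\end{align*}
The process $X_p-X_q$ has diffusion matrix $2(\Lambda_p+\Lambda_q)\mathrm{Id}$, which
is nondegenerate and, for fixed $N$ and $\eta$, bounded. Its drift is at most
$\beta(\Lambda_p+\Lambda_q)$ when $|X_p-X_q|\le1$. We apply It\^o's formula, which
is valid for $W^{2,\infty}$ functions \cite[Section 2.10]{Kry}. As
$\E\psi(X_p(0)-X_q(0))\le\|u_0\|_{L^\infty}\|\psi\|_{L^1}$, we find that
\begin{equation}\label{pair}
  r^{-d}\E\int_0^T(\Lambda_p+\Lambda_q)\one_{\{|X_p-X_q|\le r\}}\dd t
  \le C_R(1+T)+CR^{-d}\mathsf A,
\end{equation}
where $\mathsf A=\max_p\E\int_0^T\Lambda_p\dd t<\infty$. On the other hand,
\begin{equation}\label{Lam}
  \Lambda_p\le C+CM^{-1}\sum_{q\neq p}\one_{\{|X_p-X_q|\le\eta\}}.
\end{equation}
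With $r=\eta$, this yields $\mathsf A\le C_R(1+T)+CR^{-d}\mathsf A$. Fixing a large
$R$, we obtain $\mathsf A\le C(1+T)$. The second claim follows, from \eqref{pair} if
$r\le1$ and directly if $r>1$. For the first, multiply \eqref{Lam} by $\Lambda_p$.
\end{proof}


\section{Proof of Theorem \ref{thm.finite}}\label{sec.finite}

Let $K$ be the kernel of Lemma \ref{lem.K}. For $\theta\in(0,1]$, we put
$\ell=\theta\eta$, $K_\ell=\ell^{-d}K(\cdot/\ell)$, and
$$
  \nu_i=\mu_i-u_i,\quad v_i=K_\ell*\mu_i,\quad\rho_i=K_\ell*\nu_i,\quad
  e_i=\na(-\Delta)^{-1}\rho_i.
$$

\begin{proposition}[Energy inequality]\label{prop}
Under the hypotheses of Theorem \ref{thm.finite}, there are $\gamma,\theta_0>0$ and
a quadratic form $E=E(t,e)$ with $c\|e\|^2\le E\le C\|e\|^2$ such that the following
holds. For each $\theta\le\theta_0$ there are $\omega_0,C_1,C_2>0$ such that, if
$\omega\le\omega_0$,
\begin{equation}\label{energy}
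  \dd E+\gamma\|\rho\|^2\dd t\le(C_1E+C_2\omega)\dd t+\dd\mathcal M
\end{equation}
with a martingale $\mathcal M$. Under (S1), the constants do not depend on the length
of the time interval, and one may take $C_1=3/2$ if $U_i=-\frac12|x|^2$.
\end{proposition}

Steps 1--6 below prove the proposition. In these steps $M\ge1$, and constants are
independent of $\theta$ unless they carry it as an index. We abbreviate
$\cR=\theta\|\rho\|+\eta^2+M^{-1}$ and $g^*(x)=\sup_{|y-x|\le\eta}|g(y)|$.

{\em Step 1: Splitting of the flux.} We study
$$
  P_i=K_\ell*\bigg(\frac1N\sum_{p\in\cP_i}\Lambda_p\delta_{X_p}-F_iu_i\bigg).
$$
If $v_i(x)>0$, let $Z_i(x)$ be the mean of the numbers $z_p$, $p\in\cP_i$, with
weights $K_\ell(x-X_p)$. Otherwise, let
$Z_i(x)=\sigma_i+\sum_jf(B_{ij}^\eta*\mu_j(x))-F_i(x)$. Only particles within
distance $\ell$ of $x$ contribute to the mean, and $\Lambda_p\ge\sigma_i$. Therefore,
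$$
  G_i:=F_i+Z_i-\sigma_i+\ell\|\na F_i\|_{L^\infty}\ge0.
$$
For $|x'-x|\le\ell$,
\begin{align*}
  &\big|B_{ij}^\eta*\mu_j(x')-a_{ij}u_j(x')-B_{ij}^\eta*\rho_j(x)\big|\\
  &\quad\le\big[\ell(\na B_{ij}^\eta*\nu_j)^*+|B_{ij}^\eta*(\nu_j-\rho_j)|
  +(B_{ij}^\eta*u_j-a_{ij}u_j)^*\big](x).
\end{align*}
By Lemma \ref{lem.aux}, the right-hand side has $L^2$ norm at most
$C(\theta\|\rho\|+\eta^2)$. The self-interaction, which is omitted in \eqref{part},
would change $\Lambda_p$ by at most $CL/M$. Since $K_\ell*u_i$ is bounded in
$L^2\cap L^\infty$, there is a function $\zeta_i$ with
\begin{equation}\label{zeta}
  |\zeta_i|\le L\sum_j|B_{ij}^\eta*\rho_j|,\quad
  \|(Z_i-\zeta_i)K_\ell*u_i\|\le C\cR.
\end{equation}
Namely, we take $\zeta_i=\sum_jB_{ij}^\eta*\rho_j$ in the linear case, and otherwise
we truncate $Z_i$ at the level $L\sum_j|B_{ij}^\eta*\rho_j|$.

By definition, $P_i=Z_iv_i+K_\ell*(F_i\nu_i)$. We use Lemma \ref{lem.aux}\,(i), then
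$v_i=\rho_i+K_\ell*u_i$, \eqref{zeta}, and $|K_\ell*u_i-u_i|\le C\ell$, to obtain
\begin{equation}\label{flux}
  P_i=F_i\rho_i+Z_iv_i+r_i=(\sigma_i+G_i)\rho_i+u_i\zeta_i+r_i',\quad
  \|r_i\|+\|r_i'\|\le C\cR.
\end{equation}
The only unbounded coefficient in the last expression is $G_i$, and it is
nonnegative. We write $\cG=\sum_i\int G_i\rho_i^2\dd x$.

Next, we bound $D$. The function $H=\sum_{i,j}(B_{ij}^\eta*\mu_j-a_{ij}u_j)^*$
satisfies $\|H\|\le C(\|\rho\|+\eta^2)$, and $|z_p|\le LH(x)+CL/M$ for
$|x-X_p|\le\ell$. Moreover,
$(\sqrt{\Lambda_p}-\sqrt{F_i(X_p)})^2\le C\min\{|z_p|,z_p^2\}$. We integrate against
$K_\ell(x-X_p)$, sum over $p$, and use $v_i\le|\rho_i|+C$:
\begin{equation}\label{Dest}
  D\le C\sum_i\int\min\{LH,L^2H^2\}v_i\dd x+\frac{CL^2}{M^2}
  \le CL(1+L)(\|\rho\|^2+\omega).
\end{equation}
In particular, $N^{-1}\sum_p\Lambda_p\le C+2D\le C(1+\|\rho\|^2)$.

{\em Step 2: It\^o's formula.} Since $K\in H^1$, the map
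$J(y)=\na(-\Delta)^{-1}(K_\ell(\cdot-y)-K_\ell)$ belongs to $C^2(\R^d;L^2)$. Its
first and second derivatives are bounded, and
$\sum_m\|\pa_mJ\|^2=\|K_\ell\|^2=C\ell^{-d}$. As $e_i=\int J\dd\nu_i$, independence
gives
\begin{equation}\label{init}
  \E\|e_i(0)\|^2\le N^{-1}\E\|J(\xi_i^1)\|^2\le C_\theta M^{-1}.
\end{equation}
We apply It\^o's formula to $J(X_p)$ and test \eqref{skt} with $J$, as the moment
bound permits. With the orthogonal projection $\mathbb Q=\na\Delta^{-1}\diver$, the
result is
$$
  \dd e_i=-\big(\mathbb Q[K_\ell*(\nu_i\na U_i)]+\na P_i\big)\dd t
  +\frac1N\sum_{p\in\cP_i}\sqrt{2\Lambda_p}\,\na J(X_p)\cdot\dd W_p.
$$
The energy will have the form
$$
  E=\langle\cW e,e\rangle,\quad(\cW e)_i=w_ie_i+\sum_jh_{ij}B^\eta*e_j,\quad
  c\le\cW\le C.
$$
The weights $w_i(t,x)$ are smooth and constant outside a compact set. The matrix $h$
is constant and symmetric, and it vanishes except in Step 6. Since
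$\diver e_i=-\rho_i$, we have $\dd E=(I_1+I_2+I_3)\dd t+\dd\mathcal M$, where
\begin{align*}
  I_1&=\sum_i\int\pa_tw_i|e_i|^2\dd x
  -2\sum_i\big\langle(\cW e)_i,\mathbb Q[K_\ell*(\nu_i\na U_i)]\big\rangle,\\
  I_2&=-2\langle\cW\rho,P\rangle+2\sum_i\int P_i\na w_i\cdot e_i\dd x,\\
  I_3&\le C\ell^{-d}N^{-2}\sum_p\Lambda_p\le C_\theta M^{-1}(1+\|\rho\|^2).
\end{align*}
Here $\mathcal M$ is a true martingale, because $\Lambda_p$ is bounded for fixed $N$
and $\eta$ and the $X_p$ are square integrable.

By Lemma \ref{lem.aux}\,(i), $K_\ell*(\nu_i\na U_i)$ differs from
$\kappa x\rho_i\in L^2$ by a function of norm at most
$C(\ell+\|V_i\|_{H^s})\|\rho\|$. Taking Fourier transforms shows that
$\mathbb Q(x\rho_i)=-(x\cdot\na+d-1)e_i$. The operator $x\cdot\na+d/2$ is
antisymmetric. Its commutator with $\cW$ is built from the functions
$x\cdot\na w_i$ and the Fourier multiplier $\eta\xi\cdot\na\widehat B(\eta\xi)$, so
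it is bounded uniformly in $\eta$. Consequently,
\begin{equation}\label{I1}
  I_1\le(\kappa(d-2)+C_w)E+C(\theta+\|V\|_{H^s})\|\rho\|\|e\|,
\end{equation}
where $C_w=0$ if the weights are constant and $h=0$.

We shall choose $\cW$ such that, for small $\theta$ and $\omega$,
\begin{equation}\label{coerc}
  \langle\cW\rho,P\rangle\ge\gamma(\cG+\|\rho\|^2)-C\omega.
\end{equation}
Nonconstant weights occur only under (S2), and then we also prove that
\begin{equation}\label{lower}
  \int|P||e|\dd x\le\delta(\cG+\|\rho\|^2)+C_{\theta,\delta}(\|e\|^2+\omega)
  \quad\mbox{for every }\delta>0.
\end{equation}
Given these estimates, we fix $\theta$, then $\delta$, and then $\omega_0$ so small
that the part $C_\theta M^{-1}\|\rho\|^2$ of $I_3$ is absorbed. Young's inequality
yields \eqref{energy}. If (S1) holds and $U_i=-\frac12|x|^2$, then \eqref{I1} gives
$I_1\le\frac32E+C\theta^2\|\rho\|^2$, whence $C_1=3/2$.

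{\em Step 3: Proof of \eqref{coerc} under (S1).} The vectors
$b=(\mathrm{Id}-\Gamma)^{-1}\one$ and $b'=(\mathrm{Id}-\Gamma^\top)^{-1}\one$ are
positive. For $0\neq y\in\R^n$,
$$
  \sum_{i,j}\frac{b_i'}{b_i}\Gamma_{ij}y_iy_j
  \le\frac12\sum_{i,j}b_i'\Gamma_{ij}b_j
  \bigg(\frac{y_i^2}{b_i^2}+\frac{y_j^2}{b_j^2}\bigg)
  <\sum_i\frac{b_i'}{b_i}y_i^2.
$$
We take $w_i=b_i'/(b_i\sigma_i)$ and $y_i=\|\rho_i\|$. Since
$\|u_i\zeta_i\|\le\sigma_i\sum_j\Gamma_{ij}y_j$, identity \eqref{flux} gives
$\langle\cW\rho,P\rangle\ge c(\cG+\|\rho\|^2)-C\cR\|\rho\|$. This implies
\eqref{coerc} for small $\theta$.

{\em Step 4: Cubic terms under (S2).} Define
$$
  Y=\eta^{-d}\one_{\{|x|\le3\eta\}}*|\rho|,\quad
  B_-(x)=\min_{|y-x|\le2\theta}B(y),\quad B_-^\eta=\eta^{-d}B_-(\cdot/\eta).
$$
The $\mu_j$-mass of a ball is at most the integral of $v_j$ over the concentric ball
whose radius is larger by $\ell$. Thus the mass within distance $2\eta$ of $x$ is at
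most $C\eta^d(1+Y(x))$. For $|x'-x|\le\ell$, we have
$$
  B_-^\eta*v_j(x)\le B^\eta*\mu_j(x'),\quad
  |B^\eta*\mu_j(x')-B^\eta*v_j(x)|\le C\theta(1+Y(x)).
$$
Since $u$ is Lipschitz continuous in $x$, it follows that
\begin{equation}\label{point}
  \sum_ja_{ij}B_-^\eta*v_j-\frac CM\le G_i\le C(1+Y),\quad
  |Z_i-\zeta_i|\le C(\theta Y+\theta+\eta+M^{-1}).
\end{equation}
We claim that
\begin{equation}\label{cubic}
  \int Y^2|\rho|\dd x\le C(\cG+\|\rho\|^2),\quad
  \|\rho\|_{L^3}^3\le C_\theta(\cG+\|\rho\|^2).
\end{equation}
Indeed, $\widehat B\ge0$ implies $B(0)>0$. So there is $r_1>0$ such that $B_-\ge c$
on $\{|x|\le r_1\}$ whenever $2\theta\le r_1$. Tile $\R^d$ by cubes $Q$ of diameter
$r_1\eta$, and let $m_{i,Q}$ be the mean of $|\rho_i|$ over $Q$. By \eqref{point},
$m_{i,Q}\le C(1+G_i)$ on $Q$. As $|Q|m_{i,Q}^2\le\int_Q\rho_i^2\dd x$, we get
$\sum_{i,Q}|Q|m_{i,Q}^3\le C(\cG+\|\rho\|^2)$. On each cube, $Y$ is at most $C$ times
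the sum of the means over boundedly many nearby cubes. This proves the first
inequality. Next, $K$ is bounded since $s>d$, so that
$$
  v_i(x)\le C\ell^{-d}\int_{|y-x|\le2\ell}v_i\dd y\le C_\theta B_-^\eta*v_i(x).
$$
Hence $|\rho_i|\le C_\theta(1+G_i)$, which proves the second.

We turn to \eqref{lower}. By \eqref{flux}, \eqref{point}, and Young's inequality,
$$
  \int|P||e|\dd x\le\delta(\cG+\|\rho\|^2)+C\omega+C_\delta\int(1+Y)|e|^2\dd x.
$$
Let $\varphi_r$ be a standard mollifier of radius $r$. Then
$\|\varphi_r*e\|_{L^\infty}\le C_r\|\rho\|_{L^1}\le C_r$, and the
Calder\'on--Zygmund inequality gives
$\|e-\varphi_r*e\|_{L^3}\le Cr\|\rho\|_{L^3}$. Therefore,
$$
  \int Y|e|^2\dd x\le Cr^2\|\rho\|_{L^3}^3+C_r\|\rho\|\|e\|.
$$
Choosing $r$ small in terms of $\theta$ and $\delta$ and using \eqref{cubic}, we
obtain \eqref{lower}.

{\em Step 5: Proof of \eqref{coerc} for semidefinite interactions.} Put
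$w_i^0=\pi_i/(u_i+\tau)$ with $0<\tau\le1$. Then $w_i^0u_i=\pi_i-\tau w_i^0$.
By Plancherel's theorem and (S2), $\sum_i\pi_i\langle\rho_i,\zeta_i\rangle\ge0$.
Moreover, $\tau w_i^0\le(\tau\pi_iw_i^0)^{1/2}$, and $w_i^0\ge c$ uniformly in
$\tau$. Hence
$$
  \sum_i\int w_i^0(\sigma_i\rho_i^2+u_i\rho_i\zeta_i)\dd x
  \ge(\sigma_{\min}-C\sqrt\tau)\sum_i\int w_i^0\rho_i^2\dd x\ge c\|\rho\|^2
$$
for a fixed small $\tau$. By interpolation, $u$ is continuous in time with values in
$C_0(\R^d)$. Thus $w_i^0$ is a uniform limit of smooth weights that are constant
outside a compact set, and the lower bound $c\|\rho\|^2$ persists for such weights
$w_i$ close to $w_i^0$. We conclude from \eqref{flux} as in Step 3. This argument
also covers $n=1$, and $n=2$ with $a_{12}a_{21}=0$, where suitable $\pi_i$ exist.

{\em Step 6: Proof of \eqref{coerc} for two species with $a_{12}a_{21}>0$.}
We multiply $(\mu_1,u_1)$ by $a_{21}$ and $(\mu_2,u_2)$ by $a_{12}$. This affects
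only the constants in the previous estimates and reduces the matter to
$a_{12}=a_{21}=1$. With $0<\tau\le1$, choose
$$
  h=\begin{pmatrix}a_{11}&-1\\-1&a_{22}\end{pmatrix},\quad
  w_i^0=1+a_{ii}+g,\quad g=\frac{\sigma_1+\sigma_2}{u_1+u_2+\tau},
$$
and let $w_i\ge1+a_{ii}$ be close to $w_i^0$ as in Step 5. Since
$0\le\widehat B\le1$, we have $\cW\ge\min_ia_{ii}$. Write
$\bar\rho_i=B^\eta*\rho_i$ and $\zeta'=h\bar\rho$. We test the last expression in
\eqref{flux} with $w_i\rho_i$ and the middle one with $\zeta_i'$:
\begin{align*}
  \langle\cW\rho,P\rangle&\ge\sum_i\int\big(w_iG_i\rho_i^2+\zeta_i'\zeta_iv_i
  +\zeta_i'(Z_i-\zeta_i)v_i\big)\dd x+\mathcal Q(w)-C\cR\|\rho\|,\\
  \mathcal Q(w)&=\sum_i\int\big(w_i\sigma_i\rho_i^2+w_iu_i\rho_i\zeta_i
  +F_i\rho_i\zeta_i'\big)\dd x.
\end{align*}
We have $|\zeta_i'|\le CY$ and $v_i=K_\ell*u_i+\rho_i$. By \eqref{zeta},
\eqref{point}, and \eqref{cubic}, the term containing $Z_i-\zeta_i$ is therefore
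bounded in modulus by
$$
  \cR':=C\cR\|\rho\|+C(\theta+\eta+M^{-1})(\cG+\|\rho\|^2).
$$
The choice of $h$ gives
$\zeta_1'\zeta_1=a_{11}^2\bar\rho_1^2-\bar\rho_2^2\ge-\bar\rho_2^2$. By Jensen's
inequality,
$$
  \bar\rho_2^2\le(B_-^\eta*|\rho_2|+C\theta Y)^2\le B_-^\eta*\rho_2^2+C\theta Y^2.
$$
Since $B_-$ is even, \eqref{point} and \eqref{cubic} yield
$$
  \int\zeta_1'\zeta_1v_1\dd x\ge-\int(B_-^\eta*v_1)\rho_2^2\dd x
  -C\theta\int Y^2v_1\dd x\ge-\int G_2\rho_2^2\dd x-\cR'.
$$
The same holds with the indices exchanged. Hence
$$
  \langle\cW\rho,P\rangle\ge(\min_ia_{ii})\,\cG+\mathcal Q(w)-C\cR'.
$$

It remains to bound
\begin{align*}
  \mathcal Q(w^0)&=\sum_i\int\big(w_i^0\sigma_i\rho_i^2
  +a_{ii}(w_i^0u_i+F_i)\rho_i\bar\rho_i\big)\dd x\\
  &\quad+\int\big((w_1^0u_1-F_1)\rho_1\bar\rho_2
  +(w_2^0u_2-F_2)\rho_2\bar\rho_1\big)\dd x.
\end{align*}
Convolution with $B^\eta$ is a nonnegative symmetric operator on $L^2$, and its
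commutator with a Lipschitz function has norm $O(\eta)$. Applied to
$(w_i^0u_i+F_i)^{1/2}$, this shows that the terms with $\rho_i\bar\rho_i$ are at
least $-C_\tau\eta\|\rho\|^2$. The two coefficients in the second line add up to
$g(u_1+u_2)-\sigma_1-\sigma_2=-\tau g$. So that line is at least
$$
  -\tau\int g|\rho_1\bar\rho_2|\dd x-C_\tau\eta\|\rho\|^2
  \ge-C\sqrt\tau\int g|\rho|^2\dd x-C_\tau\eta\|\rho\|^2,
$$
where we used $\tau g\le C(\tau g)^{1/2}$ and $g\ge c$. For a fixed small $\tau$, we
get $\mathcal Q(w^0)\ge(\sigma_{\min}-C\eta)\|\rho\|^2$. Taking $w$ close to $w^0$,
and then $\theta$ and $\omega$ small, proves \eqref{coerc} and with it Proposition
\ref{prop}.

{\em Step 7: End of the proof of Theorem \ref{thm.finite}.} Fix $\theta\le\theta_0$.
If $\omega\le\omega_0$, then \eqref{energy}, \eqref{init}, and Gronwall's inequality
give
\begin{equation}\label{L2}
  \sup_{t\le T}\E\|e(t)\|^2+\E\int_0^T\|\rho\|^2\dd t\le C(T)\omega,
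\end{equation}
so that $\cD\le C(T)\omega$ by \eqref{Dest}. If $\omega>\omega_0$, we use instead
$\cD\le C(T)$, which follows from Lemma \ref{lem.pair}. Lemma \ref{lem.coup}
completes the proof. \qed


\section{Proofs of Theorem \ref{thm.time} and Corollary \ref{coro}}\label{sec.time}

\subsection{The dispersive potential}

Testing \eqref{skt} with $u_i$ gives
$$
  \frac{\dd}{\dd t}\|u_i\|^2\le\big(-d+C\|\na u\|_{L^\infty}^2\big)\|u_i\|^2.
$$
Hence $\|u(t)\|\to0$ and, by interpolation, $\|u(t)\|_{L^\infty}\to0$. Thus (S1)
holds on some interval $[T_0,\infty)$. We fix a value of $\theta$ that is admissible
in Proposition \ref{prop} both on $[0,T_0]$ and on $[T_0,\infty)$. For small
$\omega$, we use \eqref{L2} on the first interval. On the second, $C_1=3/2$, so that
$$
  \frac{\dd}{\dd t}\big(e^{-2t}\E E\big)+\gamma e^{-2t}\E\|\rho\|^2
  \le C_2e^{-2t}\omega.
$$
With \eqref{Dest}, and with Lemma \ref{lem.pair} if $\omega$ is not small, we obtain
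$\int_0^\infty e^{-2t}\E D\,\dd t\le C\min\{1,\omega\}$.

The process $S_p=e^{-t}(X_p-\widehat X_p)$ is a martingale, since
$\dd S_p=e^{-t}\big(\sqrt{2\Lambda_p}-(2F_i(\widehat X_p))^{1/2}\big)\dd W_p$. By
Doob's inequality,
$$
  \E\sup_{\tau\le t}|S_p|^2\le C\min\{1,\omega\}
  +C\int_0^t\|\na u\|_{L^\infty}^2\E|S_p|^2\dd\tau.
$$
As $\na u\in L^2(0,\infty;L^\infty)$, Gronwall's inequality proves Theorem
\ref{thm.time}\,(i). \qed

\subsection{Strongly convex potentials}

{\em Step 1: A global solution.} Let $\mathcal X$ be the set of nonnegative
$v=(v_1,\ldots,v_n)$ such that
$$
  [v](t):=\|v(t)\|_{H^s}^2
  +\frac{\sigma_{\min}}{2}\int_0^te^{\tau-t}\|v\|_{H^{s+1}}^2\dd\tau\le R_0^2
  \quad\mbox{for a.e.\ }t>0,
$$
and let $R=1+C_sR_0\max a_{ij}$. Given $v\in\mathcal X$, let $u$ solve the linear
problem obtained from \eqref{skt} with $F_i=\sigma_i+\phi_i$, where
$\phi_i=\sum_jf(a_{ij}v_j)$. The substitution $x\mapsto e^{\kappa t}x$ removes the
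unbounded drift. Linear parabolic theory then provides a solution in
$C_tH^s\cap L_t^2H^{s+1}$ on bounded time intervals, consisting of probability
densities with locally bounded second moments. Moser's estimates and interpolation
give
\begin{align*}
  \|\phi_iu_i\|_{H^{s+1}}&\le C(R_0)\eps\big(\|u\|_{H^{s+1}}
  +\|u\|_{H^s}\|v\|_{H^{s+1}}\big),\\
  \|u\|_{H^s}&\le\delta\|u\|_{H^{s+1}}+C_\delta\|u\|_{L^1}.
\end{align*}
In the $H^s$ energy estimate, the drift contributes at most
$C\|u\|_{H^s}\|u\|_{H^{s+1}}$. For $\eps$ small in terms of $R_0$, we thus find that
$$
  \frac{\dd}{\dd t}\|u\|_{H^s}^2+\|u\|_{H^s}^2
  +\frac{\sigma_{\min}}2\|u\|_{H^{s+1}}^2
  \le C_0+C(R_0)\eps^2\|u\|_{H^s}^2\|v\|_{H^{s+1}}^2,
$$
with $C_0$ independent of $R_0$. Hence
$[u](t)\le\|u_0\|_{H^s}^2+C_0+C(R_0)\eps^2\sup_{\tau\le t}[u](\tau)$. With
$R_0^2=2(\|u_0\|_{H^s}^2+C_0)$ and small $\eps$, this shows that $u\in\mathcal X$.
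For two such pairs $(v,u)$ and $(v',u')$, the $L^2$ estimate reads
$$
  \frac{\dd}{\dd t}\|u-u'\|^2+\sigma_{\min}\|u-u'\|_{H^1}^2
  \le C\|u-u'\|^2+C(R_0)\eps^2\|v-v'\|_{H^1}^2.
$$
So $v\mapsto u$ is a contraction in $L^2(e^{-Ct}\dd t;H^1)$, where $\mathcal X$ is
closed. Its fixed point satisfies (A5) for every $T$, and $\|u(t)\|_{H^s}\le R_0$.

{\em Step 2: The error estimate.} For small $\eps$, inequality \eqref{coerc} holds
with $w_i=1$. Hence \eqref{energy} holds on $[0,\infty)$ with $E=\|e\|^2$ and
constants independent of $\eps$. Let
$m(t)=\sum_i\E|X_{1,i}-\widehat X_{1,i}|^2$. Convexity and \eqref{Dest} imply, for
small $\eps$,
\begin{equation}\label{m}
  m'\le-2\lambda m+4d\,\E D+C\eps^2m\le-\lambda m+C\eps(\E\|\rho\|^2+\omega).
\end{equation}

The term $C_1E$ in \eqref{energy} is controlled by the dissipation at high
frequencies and by $m$ at low frequencies. Indeed, convexity gives
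$\sup_t\E|\widehat X_p|^2<\infty$. Comparing $\mu_i$ with the empirical measure of
the independent processes $\widehat X_p$, we get
$\E|\widehat\nu_i(\xi)|^2\le C|\xi|^2(m+N^{-1})$. Splitting the frequencies at
$|\xi|=r$ leads to
$$
  \E E\le r^{-2}\E\|\rho\|^2+Cr^d(m+\omega).
$$
For a fixed large $r$, inequality \eqref{energy} becomes
$$
  (\E E)'+\E E+\frac\gamma2\E\|\rho\|^2\le C_3m+C\omega.
$$
We add \eqref{m} multiplied by $2C_3/\lambda$. For small $\eps$, the function
$\Psi=\E E+2C_3m/\lambda$ satisfies $\Psi'\le-c\Psi+C\omega$, and
$\Psi(0)\le C\omega$ by \eqref{init}. Hence $\sup_tm(t)\le C\omega$.

{\em Step 3: Invariant laws.} For fixed $N$ and $\eta$, system \eqref{part} has a
dissipative drift and bounded, Lipschitz continuous, uniformly elliptic diffusion
coefficients. Such a diffusion has a unique invariant law, to which its law
converges \cite[Chapter 4]{Kha}. By Step 2, the bounded-Lipschitz distance between
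$u_i(t)$ and $u_i(t')$ has limit superior at most $C\sqrt\omega$ as
$t,t'\to\infty$. Since $\omega$ can be made arbitrarily small, $u_i(t)$ converges.
The bound for $\Pi^{N,\eta}$ follows from Step 2 and the lower semicontinuity of
$W_2$. \qed

\subsection{Proof of Corollary \ref{coro}}

Let $\bar f$ be the continuation of $f|_I$ by constants. It satisfies (A4), (A5),
and, by smallness, (S1). So the first claim follows from Theorem
\ref{thm.time}\,(i).

For general $f_\eta$, we have $\Lambda_p\le C\eta^{-d-1}$. This settles the case in
which $\omega$ is bounded away from zero. For small $\omega$, we apply Steps 1--3 of
Section \ref{sec.finite} to the particle system with $\bar f$, using $u_\eta$ and
$\sigma_i+\sum_jf(B_{ij}^\eta*u_{\eta,j})$ in place of $u$ and $F_i$. The term
$B_{ij}^\eta*u_j-a_{ij}u_j$ is then absent, so \eqref{energy} holds with $M^{-1}$ in
place of $\omega$. Thus $e^{-C_1t}E+C_2M^{-1}(T-t)$ is a nonnegative
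supermartingale, and
$$
  \mathbb P\Big(\sup_{t\le T}E\ge y\Big)\le\frac{C}{My}\quad\mbox{for }y>0.
$$
The Cauchy--Schwarz inequality in Fourier variables gives
$\|B_{ij}^\eta*(\mu_j-u_{\eta,j})\|_{L^\infty}^2\le C\eta^{-d-2}E$. Moreover,
$|B_{ij}^\eta*u_{\eta,j}|\le r_0$, and the self-interaction is at most
$C/M\le r_0/2$. Outside an event of probability $C\eta^{-d-2}M^{-1}$, all arguments
of the nonlinearity therefore stay in $I$ up to time $T$, and the systems with
$\bar f$ and $f_\eta$ coincide. Consequently, the system with $f_\eta$ satisfies
$\cD\le C\omega+C\eta^{-2d-3}M^{-1}$, and Lemma \ref{lem.coup} applies. \qed


\section{Proof of Theorem \ref{thm.sharp}}\label{sec.sharp}

By Lemma \ref{lem.coup}, we may work with $\cD$ instead of $\cE(T)$. In Steps 1--3,
we may assume that $\cD\le c_0$ for a small constant $c_0$, and we take $\eta$
small. Then
\begin{equation}\label{z1}
  \E\int_0^T|z_p|\dd t\le C\sqrt\cD.
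\end{equation}
Fix $i$ with $\sum_ja_{ij}>0$ and $p\in\cP_i$, and write $B_{pq}=B_{ij}$ for
$q\in\cP_j$. Each $u_j$ is a nonnegative weak solution, of mass one, to a uniformly
parabolic equation with locally bounded coefficients. By Harnack's inequality
\cite{ArSe}, it is positive for $t>0$.

{\em Step 1: Fluctuations created in time $\eta^2$.} Let $t$ be uniformly distributed
in $[T/4,T/2]$ and independent of everything else, and put $t'=t+\eta^2$. The symbols
$\mathbf P$ and $\mathbf E$ include the average over $t$. Let $2\beta>0$ be the
minimum of $F_i-\sigma_i$ on $[T/4,T/2]\times\{|x|\le2\}$. By \eqref{z1} and Lemma
\ref{lem.coup}, the event $\mathcal A=\{|X_p(t)|\le2,\ \Lambda_p(t)\ge\sigma_i+\beta\}$
satisfies
$$
  \mathbf P(\mathcal A)\ge\mathbf P(|\widehat X_p(t)|\le1)-C\sqrt\cD\ge c.
$$
On $\mathcal A$, at least $\max\{1,cM\}$ particles $q\neq p$ have
$B_{pq}^\eta(X_p(t)-X_q(t))>0$; we call them neighbors. Lemma \ref{lem.pair} gives
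$\mathbf P(\mathcal A)\le CM$, so that $M\ge c$.

Let $\widetilde X_q$ be the value at time $t'$ of the solution to \eqref{lim}
restarted from $X_q(t)$ at time $t$. Given $t$ and the past up to time $t$, these
variables are independent. Define
$$
  \widetilde z_p=\sigma_i-F_i(t',\widetilde X_p)+\frac1M\sum_{q\neq p}
  B_{pq}\bigg(\frac{\widetilde X_p-\widetilde X_q}{\eta}\bigg).
$$
For $q\in\cP_j$ and $|X_q(t)|\le3$, the increment $(\widetilde X_q-X_q(t))/\eta$
differs from a centered Gaussian vector with covariance $2F_j(t,X_q(t))\mathrm{Id}$ by
$o(1)$ in conditional $L^2$, uniformly as $\eta\to0$, because $F_j$ is uniformly
continuous. Hence $\mathcal A'=\mathcal A\cap\{|\widetilde X_p-X_p(t)|\le\eta\}$ has
probability at least $c$.

We now condition also on $\widetilde X_p$ and work on $\mathcal A'$. If
$B_{pq}\neq0$ and $\mathcal N$ is standard Gaussian, the variance of
$B_{pq}(y+\sqrt{2a}\,\mathcal N)$ is positive and continuous on the compact set
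$|y|\le2$, $\sigma_{\min}\le a\le\max_j\sup F_j$. So each neighbor contributes at
least $cM^{-2}$ to the variance of $\widetilde z_p$, which is therefore at least
$c/M$. The summands are independent and bounded by $C/M\le CM^{-1/2}$. Thus the
fourth moment of $\widetilde z_p$ is at most $C$ times the square of its second
moment, and the Paley--Zygmund inequality gives
\begin{equation}\label{PZ}
  \mathbf P\big(|\widetilde z_p|\ge cM^{-1/2}\big)\ge c_1,
\end{equation}
with $c_1>0$ independent of $c_0$.

{\em Step 2: Return to the interacting system.} Let $y_q=X_q(t')-\widetilde X_q$.
The proof of Lemma \ref{lem.coup} on $[t,t']$, averaged over $t$, shows that
$\mathbf E|y_q|^2\le C\eta^2\cD$. In this step, all positions $X_q$ are taken at
time $t'$. Call $p$ good if $|y_p|\le\eta$ and at most $RM$ other particles lie
within distance $6\eta$ of $X_p$. By Lemma \ref{lem.pair}, this fails with
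probability at most $C\cD+C/R\le c_1/2$ if $R$ is large and $c_0$ is small. Any ball
of radius $3\eta$ contains at most $RM+1\le CM$ good particles. For good $p$,
$$
  |z_p(t')-\widetilde z_p|\le C|y_p|+\frac{C}{M\eta}\sum_{q\neq p}
  \Big(\one_{\{|X_q-X_p|\le3\eta\}}(|y_p|+|y_q|)
  +\one_{\{|\widetilde X_q-X_p|\le2\eta\}}|y_q|\Big).
$$
Indeed, if $q$ contributes to the difference and $|X_q-X_p|>3\eta$, then
$|\widetilde X_q-X_p|\le2\eta$ and $|y_q|>\eta\ge|y_p|$. The sum of the right-hand
side over all good $p\in\cP_i$ is at most $C\eta^{-1}\sum_q|y_q|$. By
exchangeability, \eqref{z1}, and \eqref{PZ},
$$
  cM^{-1/2}\le\mathbf E\big(\one_{\{p\text{ good}\}}|\widetilde z_p|\big)
  \le C\sqrt\cD.
$$
This proves the first claim of (i).

{\em Step 3: The term $\eta^4$.} Assume (S1) or (S2). By Step 2, it is enough to
treat $\omega\le\omega_0$, so that \eqref{L2} holds. Let
$b_\eta=\sum_j(B_{ij}^\eta*u_j-a_{ij}u_j)$. In $L^2((0,T)\times\R^d)$,
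$$
  \eta^{-2}b_\eta\to b:=\Delta\sum_j\frac{u_j}{2d}\int|y|^2B_{ij}(y)\dd y.
$$
A nonzero $L^2$ function is not harmonic, so $b\neq0$. Choose
$\phi\in C_0^\infty((0,T)\times\R^d)$ with $\iint\phi u_ib\,\dd x\dd t>0$. Up to an
error $O(M^{-1})$, the quantity $N^{-1}\sum_{p\in\cP_i}\phi(X_p)z_p$ equals
$$
  \int\phi u_ib_\eta\dd x+\int\phi b_\eta\dd\nu_i
  +\sum_j\int B_{ij}^\eta*(\phi u_i)\dd\nu_j
  +\sum_j\int\phi\,(B_{ij}^\eta*\nu_j)\dd\nu_i.
$$
The second and third terms have deterministic, uniformly Lipschitz integrands. As
$\widehat X_{1,j}$ has density $u_j$, their expectations are $O(\sqrt\cD)$. The last
term is $O(\|\rho\|^2)$ by Lemma \ref{lem.aux}. We take expectations, integrate in
time, and use \eqref{z1} and \eqref{L2} to find that
$c\eta^2\le C(\sqrt\cD+\eta^4+M^{-1})$. Since $M^{-1}\le C\cD\le C\sqrt\cD$ by Step 2,
we obtain $\cD\ge c\eta^4$. This is the second claim of (i).

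For the last claim, recall that $S_p=e^{-t}(X_p-\widehat X_p)$ is a martingale when
$U_i=-\frac12|x|^2$. For $T\ge1$, Doob's inequality gives
$\cE(T)\ge e^{2T}\sum_i\E|S_{1,i}(1)|^2\ge\frac14e^{2T-2}\cE(1)$. Together with
Theorem \ref{thm.time}\,(i), this is \eqref{new}.

{\em Step 4: Proof of (ii).} Part (i) shows that (b) implies (c). Then $N\to\infty$,
and (a) follows from the law of large numbers for the $\widehat X_p$. Under (S1) or
(S2), (c) implies (b) by Theorem \ref{thm.finite}. It remains to deduce (b) from (a).
Write $X_i=X_{1,i}$ and $\Lambda_i=\Lambda_{1,i}$.

We first show that, for bounded continuous $g$,
\begin{equation}\label{weak}
  \E\int_0^T\Lambda_ig(t,X_i)\dd t\to\int_0^T\!\!\int F_iu_ig\,\dd x\dd t.
\end{equation}
By Lemma \ref{lem.pair}, $\E\int_0^T\Lambda_i^2\dd t$ and $\E\sup_{t\le T}|X_i|^2$
are bounded. So the measures defined by the left-hand side are bounded and tight, and
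their limit points $\mathfrak m$ have no mass at $t=0$ or $t=T$. It\^o's formula,
(a), and \eqref{skt} give $\Delta(\mathfrak m-F_iu_i)=0$ in the sense of
distributions. A finite harmonic measure on $\R^d$ vanishes, as its Fourier
transform shows. Testing in time, we get $\mathfrak m=F_iu_i$, which proves
\eqref{weak}.

Next, let $\eta<r\le1$, and let $\psi$ be the radial, compactly supported solution of
$-\Delta\psi=B_{ij}^\eta-B_{ij}^r$. Its radial derivative at $x$ is a negative
multiple of $|x|^{1-d}\int_{|y|\le|x|}(B_{ij}^\eta-B_{ij}^r)\dd y\ge0$. Hence
$\psi\ge0$, $|\na\psi|\le C|x|^{1-d}\one_{\{|x|\le r\}}$, and
$\|\psi\|_{L^1}\le Cr^2$. For distinct $p\in\cP_i$ and $q\in\cP_j$, It\^o's formula
gives
\begin{align*}
  \E\int_0^T&(\Lambda_p+\Lambda_q)(B_{ij}^\eta-B_{ij}^r)(X_p-X_q)\dd t\\
  &\le Cr^2+C\,\E\int_0^T|X_p-X_q|^{1-d}\one_{\{|X_p-X_q|\le r\}}\dd t\le Cr,
\end{align*}
where we applied Lemma \ref{lem.pair} on dyadic shells. We multiply by $\pi_i/N^2$
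and sum over all $p\neq q$. By detailed balance, $\Lambda_p$ and $\Lambda_q$
contribute equally. Thus
$$
  \sum_i\pi_i\E\int_0^T\Lambda_i(\Lambda_i-\sigma_i)\dd t
  \le\sum_{i,j}\pi_i\E\int_0^T\Lambda_i\,B_{ij}^r*\mu_j(X_i)\dd t+Cr.
$$
For fixed $r$, (a) implies that $\|B_{ij}^r*(\mu_j-u_j)\|_{L^\infty}\to0$ in
$L^2(\dd t\otimes\dd\mathbb P)$. We pass to the limit using \eqref{weak} and then let
$r\to0$:
$$
  \limsup\sum_i\pi_i\E\int_0^T\Lambda_i(\Lambda_i-\sigma_i)\dd t
  \le\sum_i\pi_i\int_0^T\!\!\int u_iF_i(F_i-\sigma_i)\dd x\dd t.
$$
Finally, we expand
$$
  (\Lambda_i-F_i)^2=\Lambda_i(\Lambda_i-\sigma_i)+\Lambda_i(\sigma_i-2F_i)+F_i^2,
$$
with $F_i$ evaluated at $(t,X_i)$. The expected time integrals of the last two terms
converge by \eqref{weak} and (a). The three limits cancel, so that
$\sum_i\pi_i\E\int_0^T(\Lambda_i-F_i)^2\dd t\to0$. Hence $\cD\to0$, which is (b).

{\em Step 5: Proof of (iii).} For $p\in\cP_i$, we have
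$(\sqrt{\Lambda_p}-\sqrt{\sigma_i})^2\le\Lambda_p\sum_{q\neq p}
\one_{\{|X_p-X_q|\le\eta\}}$. By Lemma \ref{lem.pair}, the expected time integral is
at most $CM$. Lemma \ref{lem.coup}, with $\sigma_i$ in place of $F_i$, gives the
claim. \qed


\begin{appendix}
\section{Auxiliary results}

\begin{lemma}[The mollifier]\label{lem.K}
There is an even probability density $K$, supported in the unit ball, such that
$$
  \widehat K(\xi)\ge c(1+|\xi|)^{-s},\quad
  \widehat K(\xi)+|\na\widehat K(\xi)|\le C(1+|\xi|)^{-s}.
$$
In particular, $K\in H^1$, and $K$ is bounded if $s>d$.
\end{lemma}

\begin{proof}
Let $\varphi\ge0$ be smooth, radial, nonzero, and supported in $\{|x|\le1/2\}$.
Multiply the Bessel kernel, which is positive and has Fourier transform
$(1+|\xi|^2)^{-s/2}$, by $\varphi*\varphi$, and normalize. Then $\widehat K$ is a
multiple of the convolution of $(1+|\xi|^2)^{-s/2}$ with the nonnegative Schwartz
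function $\widehat\varphi^{\,2}$. The bounds follow from
$(1+|y|)^{-1}\le(1+|\xi-y|)/(1+|\xi|)\le1+|y|$.
\end{proof}

\begin{lemma}\label{lem.aux}
Let $0<\ell=\theta\eta\le\eta\le1$, let $\nu$ be a finite signed measure, and put
$\rho=K_\ell*\nu$. Let $g\in H^s$, let $B\in C_0^\infty$ be radial, and write
$\|g\|_{m,\eta}^2=\sum_{|\beta|\le m}\eta^{2|\beta|}\|D^\beta g\|^2$. With constants
independent of $\theta$ and $\eta$:
\begin{enumerate}
\item[\rm(i)] $\|K_\ell*(g\nu)-g\rho\|\le C\ell\|g\|_{H^s}\|\rho\|$ and
$\|(xK_\ell)*\nu\|\le C\ell\|\rho\|$;
\item[\rm(ii)] $\|g^*\|\le C\|g\|_{s,\eta}$ and
$|\int g\dd\nu|\le C\|g\|_{s,\eta}\|\rho\|$;
\item[\rm(iii)] $\|B^\eta*\nu\|_{s+1,\eta}\le C\|\rho\|$ and
$\|B^\eta*(\nu-\rho)\|\le C\theta\|\rho\|$;
\item[\rm(iv)] $\|B^\eta*g-\widehat B(0)g\|_{s,\eta}\le C\eta^2\|g\|_{H^s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For all $y,y'\in\R^d$,
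$$
  \frac{|\widehat K(y)-\widehat K(y')|}{\widehat K(y')}
  \le C|y-y'|+C|y-y'|^s\widehat K(y).
$$
If $|y-y'|\le(1+|y'|)/2$, this follows from the mean-value theorem. Otherwise, use
$1\le2|y-y'|$ and $1/\widehat K(y')\le C|y-y'|^s$. The Fourier transform of
$K_\ell*(g\nu)-g\rho$ is thus bounded by
$$
  C\int|\widehat g(\xi-\xi')|\Big(\ell|\xi-\xi'|
  +\ell^s|\xi-\xi'|^s\widehat K(\ell\xi)\Big)|\widehat\rho(\xi')|\dd\xi'.
$$
By Young's inequality, the first part has norm at most
$C\ell\,\||\xi|\widehat g\|_{L^1}\|\rho\|$. By the Cauchy--Schwarz inequality, the
second has norm at most $C\ell^{s-d/2}\|g\|_{H^s}\|\rho\|$. Both bounds suffice
since $s>d/2+1$. The other estimate follows from $|\na\widehat K|\le C\widehat K$.

(ii), (iii) For $\|g^*\|$, apply the rescaled Sobolev embedding on the ball of radius
$\eta$ around $x$ and integrate over $x$. The remaining three bounds follow from
Plancherel's theorem, the rapid decay of $\widehat B$, and
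$$
  |\widehat\nu(\xi)|\le C(1+\eta|\xi|)^s|\widehat\rho(\xi)|,\quad
  |1-\widehat K(\ell\xi)|\le C\theta\eta|\xi|.
$$

(iv) As $B$ is even,
$|\widehat B(\eta\xi)-\widehat B(0)|\le C\min\{1,\eta^2|\xi|^2\}$. Multiplied by
$(1+\eta|\xi|)^s$, this is at most $C\eta^2(1+|\xi|)^s$, because $s\ge2$.
\end{proof}

\end{appendix}


\end{document}
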